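# Effective Hamiltonians for periodically driven particles beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum particle in an analytic potential that oscillates with a high frequency $\omega$ is studied in any dimension. A time independent effective Hamiltonian is constructed without expanding in $1/\omega$. It is proved to govern slow states up to times $\exp[(1-o(1))\kappa\sigma_*]$, where $\kappa=\sqrt{2m\omega/\hbar}$ and $\sigma_*$ is an explicit width of analyticity of the potential. This exponent is optimal, including its constant. For almost every coupling it is attained in driven lattices with a finite strip of analyticity, in the modulated optical lattice, and in the quantum Kapitza pendulum. The coefficients of the high frequency series grow at most like $(2n)!$ times an exponential, and optimal truncation reproduces the effective Hamiltonian up to a stretched exponential error. For an oscillating Gaussian the series diverges at almost every amplitude.

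## I. Introduction

Cold atoms are often held in light fields that are modulated much faster than the atoms move. Such experiments are designed with a time independent effective Hamiltonian, and the design works only until an atom absorbs a quantum of the drive. The subject of this paper is how long that takes.

Rahav, Gilary and Fishman [1], extending Ref. [2], considered a particle on a line with Hamiltonian $p^2/2m+V_0(x)+V_1(x,\omega t)$. They looked for a periodic gauge transformation $e^{iF}$ that leaves a static Hamiltonian $G$, and obtained both formally through order $\omega^{-4}$. They left open the convergence of the series, the effects that are smaller than any power of $1/\omega$, and the extension to higher dimensions. Formal recursions for all orders were developed later [3,4].

Exponentially accurate averaging is known for analytic classical systems [5] and for quantum lattice systems with bounded local energy [6]. The quantum theorems do not cover a particle in the continuum, whose kinetic energy is unbounded [7]. Interband absorption in optical lattices has been estimated by perturbation theory [8].

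Two rigorous works on unbounded generators are closest to ours. Matthies and Scheel [9] combined averaging with a frequency dependent cutoff on spatial modes. For Schrödinger equations with analytic data their remainder is $\exp(-c\,\omega^{1/3})$, and they showed by example that the classical estimate can fail. Burgarth, Hillier, Lonigro and Richter [10] recently justified the Floquet–Magnus expansion to every fixed order for a broad class of unbounded Hamiltonians, with errors that are powers of $1/\omega$. Neither work determines the true time of validity.

Here we find that time. A slow particle that absorbs $\hbar\omega$ acquires the wave number $\kappa=\sqrt{2m\omega/\hbar}$. Let $\sigma_*(\omega)$ be the half-width of the complex strip in which the static potential stays below $\hbar\omega$ and the impulse of the oscillating force stays below $\hbar\kappa$. The heating time $T$, up to which the effective description can hold, satisfies
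$$\liminf_{\omega\to\infty}\frac{\ln T}{\kappa\,\sigma_*(\omega)}\ \ge\ 1 .$$
This holds for any waveform, amplitude and dimension. We prove equality, for almost every coupling, in three classes of one dimensional lattices:

| Potential | $\ln T$ at the worst frequencies |
|---|---|
| periodic, with radius of analyticity $\sigma$ reached by its first time harmonic | $\sigma\kappa$ |
| $\gamma\cos qx\,(1+\mu\cos\omega t)$, $\mu\neq0$ | $(\kappa/q)\ln\omega$ |
| $\gamma\cos qx\,\cos\omega t$ | $\tfrac32(\kappa/q)\ln\omega$ |

Several tools are borrowed. The idea of a cutoff comes from Ref. [9], the wave operator from Refs. [4,11], and the exponential weights from Ref. [12]. The treatment of a resonance parallels that of the gaps of Hill's operator [13]. Potential theory in a coupling constant was used for normal forms by Pérez-Marco [14], and positivity of perturbation series for one-sided potentials is familiar from the semistandard map [15].

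In Sec. II the time dependence is removed exactly when the kinetic energy is bounded. The effective Hamiltonian of the particle is obtained in Sec. III, and its relation to the series of Ref. [1] in Sec. IV. Optimality is proved in Sec. V. The oscillating Gaussian is treated in Sec. VI, and the results are discussed in Sec. VII.

## II. The gauge transformation for a bounded kinetic energy

We use units $\hbar=2m=1$, so that $\kappa=\sqrt\omega$. With $\tau=\omega t$ the Hamiltonian is
$$H=p^2+V(x,\tau),\qquad V=V_0(x)+V_1(x,\tau),\qquad x\in\mathbb R^d. \tag{1}$$
The potential is real and $2\pi$-periodic in $\tau$, and $\overline{V_1}=0$. A bar denotes the average over $\tau$, and $\int^\tau$ is the antiderivative with zero average. Analyticity is measured by
$$|V|_s=\sup_\tau\int e^{s|q|}\,|\hat V_\tau|(dq),\qquad V=\int e^{iq\cdot x}\,\hat V_\tau(dq). \tag{2}$$
We assume that $|V|_s<\infty$ for some $s>0$, and that $V$ is piecewise continuous in $\tau$ in the norms used. Both lattices and localized potentials are included. The letters $C,c$ denote positive constants that do not depend on the frequency or on the order of an expansion.

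A periodic unitary $\mathcal U=e^{-iF}$ turns $H$ into a static $G$ when
$$i\omega\,\partial_\tau\mathcal U=H\mathcal U-\mathcal U G. \tag{3}$$
This is the equation expanded in Ref. [1]. We first solve it for $H=h+W(\tau)$, where $h$ and $W$ are self-adjoint elements of a Banach algebra with $\|1\|=1$ and an isometric involution. Norms of periodic functions include a supremum over $\tau$. Assume
$$\|[h,B]\|\le b\|B\|,\qquad \|W\|\le w,\qquad \Delta\equiv|\omega|-b\ge100\,w,$$
where $\omega$ may be complex.

The operator $(\int^\tau)^j$ is convolution with $\sum_{n\ne0}(in)^{-j}e^{in\tau}$. By Parseval's identity this kernel has mean modulus at most $\pi/\sqrt3<2$. Therefore
$$\mathcal R=\sum_{j\ge0}(i\omega)^{-j-1}\,\mathrm{ad}_h^{\,j}\Big(\int^\tau\Big)^{j+1}$$
has norm at most $2/\Delta$. It annihilates constants and inverts $i\omega\partial_\tau-\mathrm{ad}_h$ on functions with zero average.

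We begin with a nonunitary solution $\Omega=1+X$ of (3), with $\overline X=0$ and with $h+Y$ in place of $G$. The equation is equivalent to
$$Y=\overline{W(1+X)},\qquad X=\mathcal R\,[\,W(1+X)-XY\,]. \tag{4}$$
On the ball $\|X\|\le3w/\Delta\le0.03$, the right side of the equation for $X$ has norm at most $2(1.03)^2w/\Delta$ and Lipschitz constant below $0.05$. Iteration gives a solution, analytic in $1/\omega$, with $\|Y\|\le1.03w$.

Write $B^\dagger(\omega)=B(\omega^*)^*$ and $M=\Omega^\dagger\Omega$. Then
$$i\omega\,\partial_\tau M=[h,M]+Y^\dagger M-MY .$$
The oscillating part $\tilde M=M-\overline M$ obeys the same equation, so $\tilde M=\mathcal R[Y^\dagger\tilde M-\tilde MY]$. This map is a contraction, hence $\tilde M=0$. Thus $M$ is constant and $(h+Y)^\dagger M=M(h+Y)$. It follows that
$$\mathcal U=\Omega M^{-1/2},\qquad G=M^{1/2}(h+Y)M^{-1/2} \tag{5}$$
solve (3), with $\mathcal U^\dagger=\mathcal U^{-1}$ and $G^\dagger=G$.

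To bound them, note that $\|M-1\|\le6.1w/\Delta$ and $\|[h,M]\|=\|MY-Y^\dagger M\|\le2.2w$. The binomial series then gives $\|M^{\pm1/2}\|\le1.04$ and $\|[h,M^{1/2}]\|\le1.2w$. Substitution in (5) yields
$$\|\mathcal U-1\|\le7w/\Delta,\qquad\|G-h\|\le3w. \tag{6}$$
These bounds remain useful when the bandwidth $b$ is almost equal to $\omega$. This is what will give the exact constant in the exponent.

## III. The effective Hamiltonian of a particle in an analytic potential

It is useful to allow two gauges,
$$H=(p-A)^2+S,\qquad (A,S)=(0,V)\quad\text{or}\quad(A,S)=(\nabla\Phi,V_0),$$
where $\Phi=\omega^{-1}\int^\tau V_1$. The second is obtained from the first by multiplying the wave function by $e^{i\Phi}$. In either gauge define
$$w=|S|_s+2\kappa|A|_s+|A|_s^2,\qquad\epsilon=\sqrt{w/\omega}, \tag{7}$$
and assume $0<\epsilon\le1/100$.

We work in the algebra of operators with norm
$$\|B\|_s=\sup_f\|e^{f(p)}Be^{-f(p)}\|,$$
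where $f$ runs over bounded real functions with Lipschitz constant at most $s$. A function of $p$ has its usual norm, and multiplication by $V$ has norm at most $|V|_s$.

Now saturate the momentum at $\Lambda$, where $\Lambda^2=(1-\epsilon)\omega$:
$$p_\Lambda=p\min(1,\Lambda/|p|),\qquad h=p_\Lambda^2,\qquad H_\Lambda=(p_\Lambda-A)^2+S=h+W.$$
Then $\|W\|_s\le w$. Since $\|h-\Lambda^2/2\|_s\le\Lambda^2/2$, Sec. II applies with $b=\Lambda^2$ and $\Delta=\epsilon\omega$. It provides $\mathcal U$ and $G$ that solve (3) exactly for $H_\Lambda$. It remains to show that slow states hardly feel the saturation.

We use an elementary fact about bounded operators. If $\mathrm{Re}\,B\ge\beta$, $B'=B'^*\le\beta'<\beta$ and $BZ-ZB'=J$, then
$$Z=\int_0^\infty e^{-tB}Je^{tB'}dt,\qquad\|Z\|\le\frac{\|J\|}{\beta-\beta'}. \tag{8}$$

Let $\Pi$ be the spectral projection on $G\le E$, with $0\le E\le\omega/2$. Put $k_E^2=E+6w$, which is less than $\Lambda^2$. Let $P$ project on $|p|\le k_E$ and let $Q=1-P$. Take $f=s(|p|-k_E)_+$, cut off for the moment at a large constant, and set $Y_f=e^f(G-h)e^{-f}$. Because $G$ commutes with $\Pi$, the operator $Z=e^fQ\Pi$ satisfies
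$$Q(h+Y_f)Q\,Z-Z\,G\Pi=-QY_fP\Pi .$$
By (6), $\|Y_f\|\le3w$, so the first operator has real part at least $E+3w$ on the range of $Q$. Equation (8) gives $\|Z\|\le1$. Removing the cutoff on $f$,
$$\|e^{f}\Pi\|\le\sqrt2. \tag{9}$$

For a unit vector $\phi=\Pi\phi$, the function $\psi(t)=\mathcal U(\omega t)e^{-i(t-t_0)G}\phi$ solves the Schrödinger equation of $H_\Lambda$. By (6) and (9), $\|e^f\psi(t)\|\le2$ at all times. With $r=(|p|-\Lambda)_+=|p-p_\Lambda|$,
$$H-H_\Lambda=r(2\Lambda+r)-(p-p_\Lambda)\cdot A-A\cdot(p-p_\Lambda).$$
Where $r>0$ we have $e^{-f}=e^{-s(\Lambda-k_E)}e^{-sr}$. Maximizing over $r$ gives
$$\|(H-H_\Lambda)\psi\|\le2\Big[\frac{2(\Lambda+|A|_s)}{es}+\frac4{(es)^2}\Big]e^{-s(\Lambda-k_E)} .$$
Finally, $\Lambda+|A|_s\le\kappa$ and $\Lambda-k_E\ge(1-4\epsilon)\kappa-\sqrt E$. Duhamel's formula for the exact propagator $U$ in the chosen gauge now proves the following.

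**Theorem 1.** *Let $0<\epsilon\le1/100$ and $s\kappa\ge1$. There are a periodic unitary $\mathcal U$ and a static self-adjoint $G$, with $\|\mathcal U-1\|_s\le7\epsilon$ and $\|G-h\|_s\le3w$, such that for every unit vector $\phi$ in the spectral subspace $G\le E$, where $0\le E\le\omega/2$,*
$$\big\|U(t,t_0)\,\mathcal U(\omega t_0)\phi-\mathcal U(\omega t)\,e^{-i(t-t_0)G}\phi\big\|\le\frac{3\kappa}{s}\,|t-t_0|\,e^{-s[(1-4\epsilon)\kappa-\sqrt E]}. \tag{10}$$

For fixed $V$ and $E$, the first gauge gives the error $C\kappa|t-t_0|e^{-s\kappa}$. The second gauge also covers the Kapitza regime $V_1\propto\omega$, where $A$ is of order one and $\epsilon=O(\kappa^{-1/2})$.

We next optimize over $s$ for a fixed, spatially nonconstant $V$. Define
$$\sigma_*(\omega)=\sup\Big\{s:\ |V_0|_s\le\omega,\ \ \Big|\int^\tau\nabla V_1\Big|_s\le\omega^{3/2}\Big\}. \tag{11}$$
Fix any function $E(\omega)$ with $E\to\infty$ and $E/\omega\to0$. Let $P_<$ and $P_>$ project on $p^2<E$ and on $p^2>\omega/2$. The heating time is
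$$T(\omega)=\inf\Big\{t>0:\ \sup_{t_0}\|P_>U(t_0+t,t_0)P_<\|\ge\tfrac12\Big\}. \tag{12}$$

Use the second gauge with $s=(1-\delta)\sigma_*$ and a small fixed $\delta>0$. Hölder's inequality gives $|B|_s\le|B|_{\sigma_*}^{1-\delta}|B|_0^{\delta}$, so $\epsilon=O(\omega^{-\delta/2})$. Both $\mathcal U$ and $e^{i\Phi}$ are then $1+o(1)$.

Let $\Pi$ project on $G\le E'=E+\epsilon\omega$. Equation (8), applied to $G$ and $h$, gives
$$\|(1-\Pi)P_<\|\le3\epsilon,\qquad\|P_>\Pi\|\le\frac{3w}{\omega/2-E'}=o(1).$$
A slow state thus lies in the range of $\Pi$ up to $o(1)$. For $|t-t_0|\le e^{(1-2\delta)\kappa\sigma_*}$ the right side of (10), with $E'$ in place of $E$, is also $o(1)$. During this time the state follows $G$ and does not heat. Since $\delta$ is arbitrary,
$$\liminf_{\omega\to\infty}\frac{\ln T}{\kappa\sigma_*}\ge1. \tag{13}$$

## IV. Large orders of the high frequency expansion

In this section $G$ is identified as a sum of the usual series. We use the first gauge, with $V$ and $s$ fixed and $w=|V|_s$.

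Expanding (4) and (5) formally with $h=p^2$ gives differential operators $G_n$ and $\mathcal U_n$ as the coefficients of $\omega^{-n}$. This is the series of Ref. [1], with its free integration constants fixed by requiring $\overline{\mathcal U}$ to be Hermitian. Any other choice differs from it by a static formal unitary transformation.

Choose cutoffs $0=\Lambda_0<\Lambda_1<\dots$ with $w/2\le\Lambda_j^2-\Lambda_{j-1}^2\le w$, one of which, $\Lambda_J$, is the $\Lambda$ of Sec. III. Let $G^{(j)}$ be the solution (5) for $h_j=\min(p^2,\Lambda_j^2)$. Put $\Theta_0=G^{(0)}$ and $\Theta_j=G^{(j)}-G^{(j-1)}$.

To estimate $\Theta_j$, set $g=s(\Lambda_{j-1}-|p|)_+$ and give pairs of operators the norm
$$\|(B,B')\|=\max(\|B\|_s,\|B'\|_s)+\|e^g(B-B')e^g\| .$$
It is submultiplicative for componentwise products, because
$$\|e^gB_1BB_2e^g\|\le\|B_1\|_s\,\|e^gBe^g\|\,\|B_2\|_s .$$
The difference $h_j-h_{j-1}$ is at most $w$ and is supported where $g=0$. Hence Sec. II applies to the pairs $(h_j,h_{j-1})$ and $(V,V)$, with $b=\Lambda_j^2+2w$. For $|\omega|\ge\rho_j\equiv\Lambda_j^2+102w$ it gives $\|e^g\Theta_je^g\|\le4w$, and so
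$$\|\Theta_je^{-s|p|}\|\le4w\,e^{-s\Lambda_{j-1}}\le Ce^{-s\sqrt{\rho_j}} .$$
The final bound also holds for $j=0$. By Cauchy's estimate, the coefficient $\Theta_{j,n}$ of $\omega^{-n}$ obeys
$$\|\Theta_{j,n}e^{-s|p|}\|\le C\rho_j^{\,n}e^{-s\sqrt{\rho_j}}. \tag{14}$$

Each $G_n$ is a finite sum of time integrals of products of $V$ and $p^2$. The potential is bounded on the spaces $e^{-s'|p|}L^2$ with $s'\le s$, and $h_j\to p^2$ as a map from each such space to one with smaller $s'$. Thus $G_n=\sum_j\Theta_{j,n}$ on $e^{-s|p|}L^2$. The sum is controlled by
$$\sum_j\rho_j^{\,n}e^{-s\sqrt{\rho_j}}\le C\int_0^\infty\rho^ne^{-s\sqrt\rho}\,d\rho=\frac{2C\,(2n+1)!}{s^{2n+2}}. \tag{15}$$

Now take $N=\lfloor s\kappa/2\rfloor$. Since $G=\sum_{j\le J}\Theta_j$,
$$G-\sum_{n<N}\frac{G_n}{\omega^n}=\sum_{j\le J}\sum_{n\ge N}\frac{\Theta_{j,n}}{\omega^n}-\sum_{j>J}\sum_{n<N}\frac{\Theta_{j,n}}{\omega^n}.$$
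For $j\le J$ and large $\omega$ we have $1-\rho_j/\omega\ge c/\kappa$. For $j>J$ we have $\rho_j/\omega\ge1-\epsilon$, and $(1-\epsilon)^{-N}\le C$. In both cases (14) bounds the inner sum by $C\kappa(\rho_j/\omega)^Ne^{-s\sqrt{\rho_j}}$. Equation (15) and Stirling's formula complete the estimate. The argument for $\mathcal U$ is identical.

**Theorem 2.** *If $|V|_s<\infty$, then for all $n$ and all large $\omega$,*
$$\|G_ne^{-s|p|}\|\le C\,\frac{(2n+1)!}{s^{2n}},\qquad\Big\|\Big(G-\sum_{n<\lfloor s\kappa/2\rfloor}\frac{G_n}{\omega^n}\Big)e^{-s|p|}\Big\|\le C\kappa^3e^{-s\kappa}.$$
*The same bounds hold for $\mathcal U$.*

By (9), the weight $e^{-s|p|}$ costs only a constant on states of bounded energy. On these states the optimally truncated series therefore has the same exponential accuracy as (10).

## V. Heating in driven lattices

In this section (13) is shown to be an equality. Take $d=1$ and $V=\gamma\mathcal V$, with $\mathcal V=\sum\mathcal V_{l,n}e^{ilx-in\tau}$. We consider three cases.

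- **(a)** $|\mathcal V|_s<\infty$ for all $s<\sigma$, and $\limsup_{|l|\to\infty}|\mathcal V_{l,1}|^{1/|l|}=e^{-\sigma}$, with $0<\sigma<\infty$. After a reflection, the upper limit is reached as $l\to+\infty$.
- **(b)** $\mathcal V=2\mu(\tau)\cos x$, where $\mu=\mu_0+2\mu_1\cos\tau$ and $\mu_0,\mu_1>0$.
- **(c)** The same with $\mu_0=0$. This is the quantum Kapitza pendulum without gravity.

For $\omega\simeq k^2$, Eq. (11) gives $\sigma_*=(1+o(1))s_k$, where $s_k=\sigma$, $2\ln k$ and $3\ln k$ respectively. We will tune $\omega$ to a resonance between the lowest band and the momentum $k$, and find the Rabi frequency.

Fix a quasimomentum $\theta$ and use the basis $|l,n\rangle=e^{i(l+\theta)x-in\tau}$. In the second gauge the Floquet operator $-i\omega\partial_\tau+H$ is
$$K=D+W,\qquad D=(l+\theta)^2-n\omega,\qquad W=V_0-pA-Ap+A^2 .$$
It satisfies [16]
$$(e^{-itK}u)(\tau)=U(\tau/\omega,\tau/\omega-t)\,u(\tau-\omega t).$$
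The propagator is strongly continuous in $\theta$, and the change of gauge is $1+O(1/\omega)$. Hence $\|P_>e^{-itK}P_<\|$, at any single $\theta$, bounds the supremum in (12) from below, up to $o(1)$.

Competing resonances are avoided by the choice of $\theta$. For each large integer $k$, choose $\theta\in[1/8,3/8]$ so that the six numbers $\pm\sqrt n\,(k+\theta)-\theta$, $n=2,3,4$, lie at a distance at least $c$ from the integers. They are linear in $\theta$ with fixed nonzero slopes, so $c$ can be taken independent of $k$.

Let $\omega$ vary in a complex disk $|\omega-(k+\theta)^2|\le C_1$, and for now retain only the states with $|l|\le2.2k$. Among them put $\chi=|k,1\rangle$. Let $P$ project on the states with $n=0$ and $|l|\le\sqrt k$, and let $Q$ project on all remaining states other than $\chi$. For bounded $z$ and $\gamma$,
$$\|Q(D-z)^{-1}\|=O(1/k),\qquad\|W\|=O(1),\qquad\|W-V_0\|=O(1/k). \tag{16}$$
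For $1\le n\le4$ the first bound follows by factoring $(l+\theta)^2-n(k+\theta)^2$, using the choice of $\theta$ and $1/4\le2\theta\le3/4$. For other $n$ it is immediate. The last two bounds follow from $A=O(k^{-2})$.

For real $\gamma$ and these $\theta$, the lowest eigenvalue of the Hill operator $H_0=p^2+V_0$ is simple. Fix $R>0$. By compactness there is a thin complex rectangle $\mathcal D$ around $[-R,R]$ with the following property. For $\gamma\in\mathcal D$, this eigenvalue is isolated by a circle on which $(H_0-z)^{-1}$ is bounded, uniformly in $\gamma$ and $\theta$.

Let $K'$ be the compression of $K$ to the range of $P+Q$. Eliminate the complement of $P$ by the Schur formula, both for $K'$ and for $H_0$ acting in the sector $n=0$. By (16), on the circle both resolvents equal $(PH_0P-z)^{-1}P+O(1/k)$. Thus $K'$ has one simple eigenvalue $\lambda$ inside the circle, and its spectral projection $\mathcal P$ is within $O(1/k)$ of that of $H_0$. All these operators are extended by zero to the other states.

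The reduced resolvent $\mathcal S$, for which $(K'-\lambda)\mathcal S=P+Q-\mathcal P$, is a contour integral over the same circle. So $\mathcal S=O(1)$ and $\mathcal SQ=O(1/k)$. Since $PW\chi=O(1/k)$, we get $\mathcal SW\chi=O(1/k)$.

The resonance condition is
$$(k+\theta)^2-\omega+\langle\chi,W\chi\rangle-\lambda-\langle\chi,W\mathcal SW\chi\rangle=0. \tag{17}$$
The last three terms are analytic in $\omega$ and $\gamma$. For large $k$ they are bounded independently of $C_1$. If $C_1$ is large, Rouché's theorem gives a unique root $\omega_k(\gamma)$ in the disk. It is analytic in $\mathcal D$ and real for real $\gamma$, and $\omega_k(0)=k(k+2\theta)$. At this frequency define the analytic row vector
$$\mathbf a_k(\gamma)=\langle\chi|W\mathcal P .$$

For real $\gamma$, let $u$ be the unit eigenvector of $K'$, with its phase chosen so that $a\equiv\langle\chi,Wu\rangle=\|\mathbf a_k\|$. Put $u'=\chi-\mathcal SW\chi=\chi+O(1/k)$. Using (17) and restoring the discarded states,
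$$(K-\lambda)u=a\chi+r,\qquad(K-\lambda)u'=au+r', \tag{18}$$
where $r$ and $r'$ are the parts of $Wu$ and $Wu'$ with $|l|>2.2k$. In Appendix B we prove
$$\sup_{\gamma\in\mathcal D}\ln\|\mathbf a_k\|\le-(1-o(1))\,ks_k,\qquad\|r\|+\|r'\|\le e^{-1.1ks_k}. \tag{19}$$

A lower bound on $a$ is harder, because the paths that contribute to it have different signs. We obtain it first at $\gamma=0$. Let $m_k=1$ in case (a) and $m_k=k$ in the other cases. Then
$$\mathbf a_k=\gamma^{m_k}\big(b_k\langle0,0|+O(\gamma)\big),\qquad\limsup_{k\to\infty}\frac{\ln|b_k|}{ks_k}\ge-1. \tag{20}$$
In case (a), $A_{k,1}=-\gamma k\mathcal V_{k,1}/\omega$, so $b_k=k(k+2\theta)\mathcal V_{k,1}/\omega_k(0)=\mathcal V_{k,1}$ and (20) is the hypothesis. Cases (b) and (c) are proved in Appendix C.

The functions
$$v_k(\gamma)=\frac{\ln\|\gamma^{-m_k}\mathbf a_k(\gamma)\|}{ks_k}$$
are subharmonic in $\mathcal D$. Since $m_k=o(ks_k)$, Eq. (19) and the maximum principle near $\gamma=0$ give $v_k\le-1+o(1)$ uniformly. By (20), $\limsup v_k(0)=-1$. Appendix A then shows that $\limsup v_k(\gamma)=-1$ outside a polar set.

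For every real $\gamma\ne0$ in $\mathcal D$ outside that set, we have $a=e^{-(1+o(1))ks_k}$ along a sequence of $k$. On this sequence (18) and (19) imply
$$\|(K-\lambda\mp a)(u\pm u')\|=o(a).$$
At $t=\pi/2a$, therefore,
$$e^{-it(K-\lambda)}u=-i\chi+o(1).$$
The vector $u$ is within $O(1/k)$ of the lowest state of $H_0$, so $P_<u=u+o(1)$. Also $P_>\chi=\chi$. The particle has been almost completely excited, and $T(\omega_k)\le\pi/2a$. Taking $R=1,2,\dots$ and using (13), we reach the main result.

**Theorem 3.** *In each of the cases (a), (b) and (c), for every real $\gamma$ outside a set of zero logarithmic capacity, and hence for almost every $\gamma$,*
$$\liminf_{\omega\to\infty}\frac{\ln T(\omega)}{\kappa\,\sigma_*(\omega)}=1 .$$
*Here $\sigma_*$ is asymptotic to $\sigma$, $\ln\omega$ and $\tfrac32\ln\omega$ respectively.*

The time $T$ refers only to the exact dynamics. Any description by a near-identity gauge transformation and a static Hamiltonian that keeps slow particles slow must fail by then. No such construction can improve the exponent of Sec. III.

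## VI. The oscillating Gaussian potential

The trap model of Ref. [1] is $V=\gamma g(x)\cos\tau$ with $g=e^{-\beta x^2}$. Here $|g'|_s=\exp[\beta s^2+O(\ln s)]$ for large $s$. By Sec. III, the effective Hamiltonian is valid at least up to
$$\ln t=(1-o(1))\,\kappa\sqrt{\frac{3\ln\omega}{2\beta}} .$$
We now show that its series nevertheless diverges.

Take a nonzero $\phi$ whose Fourier transform is nonnegative and compactly supported. The expectation $P_n(\gamma)=\langle\phi,G_n\phi\rangle$ is a polynomial of degree at most $n+1$. From (4), the part of $Y$ that is quadratic in $\gamma$ is
$$\frac{\gamma^2}4\,g\sum_\pm(\pm\omega-\mathrm{ad}_{p^2})^{-1}g=\frac{\gamma^2}2\sum_{n=2,4,\dots}\omega^{-n}\,g\;\mathrm{ad}_{p^2}^{\,n-1}g .$$
At this order, conjugation by $M^{1/2}$ adds only an anti-Hermitian term, so the quadratic part of $G$ is the Hermitian part of this expression. For even $n$, the coefficient of $\gamma^2$ in $P_n$ is thus
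$$\frac12\int dq\,dk\,dk'\;\hat g(q-k)\,\hat g(q-k')\,\hat\phi(k)\,\hat\phi(k')\,(q^2-k'^2)^{n-1}.$$
The integrand is negative only for bounded $q$, which contributes $O(C^n)$. The interval $\sqrt n\le q\le\sqrt n+1$ contributes at least $c^nn^n$. For a Lorentzian $g$, where $\hat g\propto e^{-\sigma|q|}$, the interval $n\le q\le n+1$ contributes at least $c^nn^{2n}$. Appendix A transfers these bounds from one coefficient to the values of $P_n$.

**Theorem 4.** *For every $\gamma$ outside a set of zero logarithmic capacity there is $c>0$ such that, for infinitely many $n$,*
$$|\langle\phi,G_n\phi\rangle|\ge c^n\,n!\quad\text{(Gaussian)},\qquad|\langle\phi,G_n\phi\rangle|\ge c^n\,(2n)!\quad\text{(Lorentzian)}.$$

The series then diverges at every frequency, and the factorial in Theorem 2 cannot be lowered in general.

Divergence also occurs for quantities that do not depend on the gauge. On a ring, the term of order $\omega^{-n}$ in the formal lowest eigenvalue of $G$ is a polynomial in $\gamma$ of degree at most $2n$. For even $n$ its quadratic coefficient is $\frac12\sum_l|\hat g_l|^2l^{2n-2}$. By the same argument, this quasienergy series diverges for almost every $\gamma$ whenever the analytic function $g$ is not a trigonometric polynomial.

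## VII. Summary and discussion

The effective Hamiltonian of Ref. [1] was constructed beyond all orders, in any dimension and with an explicit error. Its series can diverge, and optimal truncation recovers the Hamiltonian with a stretched exponential error. The logarithm of the time of validity is at least $(1-o(1))\kappa\sigma_*$, and in three classes of lattices the particle does absorb a quantum at that time.

The static and oscillating parts of the potential enter (11) with different powers of $\omega$, because the oscillating part acts only through its impulse. This is the origin of the factor $3/2$ that separates the pendulum from the modulated lattice.

Some questions are not settled here. Optimality was proved for one dimensional lattices, along sequences of resonant frequencies, and with an exceptional set of couplings that may well be empty. We have not shown that the Gaussian exponent of Sec. VI is attained. For a localized trap the resonant state lies in a continuum, and the golden rule suggests a lifetime with twice the exponent, which we have not proved. Finally, $\hbar$ was held fixed, so the crossover to the classical law of Ref. [5] remains open.

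## Appendix A: Some facts about subharmonic functions

We use the following theorem [17, Theorem 3.4.3]. Let $v_j$ be subharmonic and locally uniformly bounded above in a connected open set. Let $v=\limsup v_j$, and let $v^*$ be its upper semicontinuous regularization. Then:

1. $v^*$ is subharmonic, possibly identically $-\infty$.
2. $v=v^*$ outside a polar set, that is, a set of zero logarithmic capacity.
3. If $v\le c_0$ everywhere for a real constant $c_0$, then $\max(v_j,c_0)\to c_0$ locally uniformly.

A subharmonic function that is not identically $-\infty$ is finite outside a polar set. Countable unions of Borel polar sets are polar, and polar subsets of the real line have zero length [17].

Two consequences are needed. First, if $v\le-1$ everywhere and $v(0)=-1$, the maximum principle gives $v^*\equiv-1$. So $v=-1$ outside a polar set.

Second, let $P_n$ be nonzero polynomials of degree at most $2n$, for $n$ in an infinite set, and let $M_n=\max_{|\gamma|=1}|P_n|$. The functions $v_n=n^{-1}\ln(|P_n|/M_n)$ are bounded by $2\ln^+|\gamma|$, and their maximum on the unit circle is zero. By item 3, $v$ is not identically $-\infty$. Hence, outside a polar set, $|P_n(\gamma)|\ge c(\gamma)^nM_n$ for infinitely many $n$. By Cauchy's estimate, $M_n$ bounds the modulus of every coefficient of $P_n$.

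## Appendix B: Decay in momentum near the resonance

Here (19) is proved. Fix $0<\delta<1/20$. We construct a nondecreasing function $f$ of $|l|$ that vanishes for $|l|\le\sqrt k$ and satisfies
$$f(l)=(1-\delta)s_k|l|+o(ks_k)\qquad(|l|\le3k).$$
With $W_f=e^fWe^{-f}$ acting on the retained states, it will also satisfy
$$\|W_f\|=O(k^2),\qquad\|QW_fQ(D-z)^{-1}\|=o(1). \tag{B1}$$

In case (a), take $f=(1-\delta)\sigma(|l|-\sqrt k)_+$. Then $\|W_f\|=O(1)$, and (B1) follows from (16).

In cases (b) and (c), let $f$ increase by $(1-\delta)s_k$ at each step, except that it stays constant while $|l|$ is within $k^{1-\delta/2}$ of one of the points $\sqrt n\,k$, $0\le n\le4$. The terms of $W$ that change $l$ by one are $O(1)$ in case (b) and $O(1/k)$ in case (c). The remaining terms come from $A^2$, change $l$ by at most two, and are $O(k^{-4})$. In both cases $\|W_f\|=O(k^{2-2\delta})$.

The difference $W_f-W$ acts only on states within two sites of a step of $f$. On those states $|D-z|\ge ck^{2-\delta}$. Hence $\|(W_f-W)Q(D-z)^{-1}\|=O(k^{-\delta})$, and (16) again gives (B1).

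The same bounds hold for $f'=(f-f(k))_+$. A Neumann series now shows that $(QKQ-\lambda)^{-1}$, conjugated by $e^f$ or by $e^{f'}$, is $O(1/k)$ on the range of $Q$. From
$$Q\mathcal P=-(QKQ-\lambda)^{-1}QWP\mathcal P$$
we obtain $\|e^f\mathcal P\|\le Ck$. Therefore $\|\mathbf a_k\|\le Ck^3e^{-f(k)}$, uniformly in $\mathcal D$. As $\delta$ is arbitrary, this is the first part of (19).

For real $\gamma$, Eq. (18) gives
$$Qu'=(QKQ-\lambda)^{-1}Q\,[\,au-W(Pu'+\chi)\,].$$
The weight $f'$ is at most $f$, and it vanishes on $\chi$ and on the range of $P$. Thus $\|e^{f'}u\|+\|e^{f'}u'\|\le Ck$. It follows that
$$\|r\|+\|r'\|\le Ck^3e^{-f'(\lfloor2.2k\rfloor)}=e^{-[1.2(1-\delta)-o(1)]ks_k},$$
which is the second part of (19).

## Appendix C: The leading coupling in the cosine lattice

Here (20) is proved in cases (b) and (c). Each power of $\gamma$ changes $l$ by at most one. The coupling from $l=0$ to $l=k$ therefore begins at order $\gamma^k$, and at that order only the $e^{ix}$ part of the potential contributes. Its coefficient $b_k$ is the obstruction to solving the Floquet equation at order $\gamma^k$ for
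$$H_+=p^2+\gamma\mu(\tau)e^{ix},\qquad\omega=\omega_0\equiv k(k+2\theta).$$
Multiplying the solution by a gauge factor $1+O(\gamma)$ does not change the first obstruction, so we may use the first gauge.

We work modulo $\gamma^{k+1}$ with operators of the form $\sum_j\gamma^je^{ijx}B_j(p,\tau)$, where $B_j$ is needed only for $\theta\le p\le\theta+k-j$. A subscript $n$ denotes the coefficient of $e^{-in\tau}$. Put
$$d_{j,n}(p)=n\omega-j(j+2p).$$
On these intervals $0<j(j+2p)\le\omega_0$ for $1\le j\le k$, with equality only for $j=k$. No $d_{j,n}$ vanishes when $\omega>\omega_0$, and only $d_{k,1}(\theta)$ vanishes at $\omega_0$.

The operator $\Omega=\sum_j\gamma^je^{ijx}c_j$ defined by
$$c_0=1,\qquad d_{j,n}\,c_{j,n}=[\mu c_{j-1}]_n$$
solves $i\partial_t\Omega=H_+\Omega-\Omega p^2$. The obstruction is $b_k=[\mu c_{k-1}]_1$, evaluated at $p=\theta$ and $\omega=\omega_0$. This recursion has denominators of both signs. We remove the cancellations by passing to Newton's equation, where the denominators are squared.

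Define $\xi$ and $Z_j$ by
$$\Omega^{-1}ix\,\Omega=ix+\xi,\qquad\Omega^{-1}e^{ix}\Omega=\sum_j\gamma^je^{i(j+1)x}Z_j,$$
so that $\xi=-\Omega^{-1}\partial_p\Omega$. Let $\mathcal L=\partial_t+i\,\mathrm{ad}_{p^2}$. For a static operator $O$,
$$\mathcal L(\Omega^{-1}O\Omega)=\Omega^{-1}i[H_+,O]\,\Omega .$$
Applying this twice to $ix$, and using $\mathcal L^2x=0$, gives $\mathcal L^2\xi=2\gamma\mu\,\Omega^{-1}e^{ix}\Omega$. In components,
$$d_{j,n}^2\,\xi_{j,n}=-2[\mu Z_{j-1}]_n. \tag{C1}$$

The operator $\Omega^{-1}e^{iyx}\Omega$ solves a linear equation in $y$ with generator $ix+\xi$. Its Duhamel expansion is
$$\Omega^{-1}e^{ix}\Omega=\sum_{i\ge0}\int e^{iy_0x}\,\xi\,e^{iy_1x}\cdots\xi\,e^{iy_ix}. \tag{C2}$$
The term with $i$ factors of $\xi$ is integrated over the simplex of nonnegative $y$'s with sum one, of volume $1/i!$. The exponentials only shift the momenta at which the factors are evaluated, and these momenta stay within the stated intervals. By induction, (C1) and (C2) show that every $(-1)^j\xi_{j,n}$ and $(-1)^jZ_{j,n}$ is a sum of nonnegative terms.

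As $\omega\downarrow\omega_0$, the only double pole of $\xi_{k,1}$ comes from $-\partial_pc_{k,1}$. Since $\partial_pd_{k,1}=-2k$, we have $d_{k,1}^2\xi_{k,1}\to-2kb_k$. Comparison with (C1) gives
$$k\,b_k=[\mu Z_{k-1}]_1. \tag{C3}$$
Any single term of the expansion is therefore a lower bound for $k|b_k|$.

At $\omega=\omega_0$ let $x_j=\min_p|\xi_{j,0}(p)|$ for $1\le j<k$, and let $x_0=1$ stand for an absent factor. We have $|d_{j,0}|\le2jk$ and $|d_{1,-1}|\le4k^2$.

In case (b), keep in (C1) the harmonic $\mu_0$ and two factors $\xi_{j_1,0}$, $\xi_{j_2,0}$, with $j_1+j_2=j-1$ and $j_1,j_2\le j/2$. This gives
$$x_j\ge c\,k^{-2}j^{-2}\,x_{j_1}x_{j_2}.$$

In case (c), take $j$ even. Keep the harmonic $\mu_1e^{-i\tau}$, one factor $\xi_{1,-1}$, whose modulus is at least $ck^{-4}$, and two factors with even $j_1,j_2\le j/2$ and $j_1+j_2=j-2$. This gives
$$x_j\ge c\,k^{-6}j^{-2}\,x_{j_1}x_{j_2}.$$

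On iteration, the factor $ck^{-2}$ occurs $j$ times in case (b), and $ck^{-6}$ occurs $j/2$ times in case (c). At depth $i$ there are at most $2^i$ indices, each at most $j2^{-i}$. The logarithm of the product of all indices is then at most
$$\sum_{2^i\le j}2^i\ln(j2^{-i})\le Cj .$$
Hence $x_j\ge(ck^{-2})^j$ in case (b) and $x_j\ge(ck^{-3})^j$ in case (c). For odd $k$, Eq. (C3) gives $k|b_k|\ge\mu_1x_{k-1}$. Thus $\ln|b_k|\ge-ks_k-O(k)$, which proves (20).
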